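\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sx}{\sigma_X^2}
\newcommand{\sn}{\sigma_N^2}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\der}{\mathrm{d}}

\begin{document}
\title{Scanning and Filtering of Noisy Data Arrays:\\ an Elementary Proof of the Excess Loss Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian random field which is observed in white Gaussian noise, one site at a time, in an order that may depend on the data. Cohen, Weissman and Merhav bounded the effect of this order on the filtering error by passing to continuous time and applying Duncan's theorem. We prove their bound by a short induction, whose step consists of conditioning on one Gaussian variable and clearing one column of a determinant. The proof uses neither continuous time nor information measures, and data-dependent scans need no separate argument.

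We then show that the bound can be divided by four, and that the raster scan is asymptotically the worst scan for filtering a stationary Gaussian field. This answers a question left open by those authors. Their three other theorems on filtering are obtained by the same induction.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider an observer who reads a noisy image pixel by pixel, and has to estimate each clean pixel as soon as its noisy version has been read. The observer may use everything seen so far to decide where to look next. Different routes supply different contexts for the estimates, and one would like to know how much a poor route can cost.

The information theoretic study of scanning goes back to Lempel and Ziv \cite{LZ}, who treated compression. In \cite{MW}, Merhav and Weissman treated prediction, and in \cite{PartI}, Cohen, Merhav and Weissman bounded the cost of a poor route by comparing the prediction loss with the entropy. Noisy arrays are the subject of \cite{CWM}. We take as its main theorem the result for which its new tools were developed, \cite[Theorem 3]{CWM}. It states that for a Gaussian field of variance $\sx$ in white Gaussian noise of variance $\sn$, the mean square errors per site of any two scans differ by at most $\sn f(\sx/\sn)$, where
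\begin{equation}\label{eq:f}
f(x)=\ln(1+x)-\frac{x}{1+x}.
\end{equation}

The proof in \cite{CWM}, which is the only one we know of, has four ingredients. The scanned field is turned into a piecewise constant signal, observed in Brownian noise. Sufficient statistics relate this model to the discrete one. Duncan's theorem \cite{Duncan} converts the continuous time error into a mutual information. Lastly, the mutual information is argued to be unchanged by data-dependent reordering, along the lines of \cite[Proposition 13]{PartI}. The proof below needs none of the four. It rests on the fact that the \emph{first} site of a scan cannot depend on the data, and that once this site has been read, what is left is a smaller problem of the same kind.

The strategy of comparing every scan with one scan-independent number is that of \cite{PartI,CWM}. The algebra is classical as well. The factorization of a determinant into innovation variances is standard in Kalman filtering (see Tajima \cite{Tajima}), and appears as the information gain formula of Srinivas, Krause, Kakade and Seeger \cite[Lemma 5.3]{SKKS}. The left inequality in \eqref{eq:main} below is, in substance, the elliptical potential lemma; see Lai and Wei \cite{LW} and \cite[Lemma 11.11 and Theorem 11.7]{CBL}. For a fixed order it also follows from Guo, Shamai and Verd\'u \cite[Theorem 9]{GSV}. Hamidi and Bayati \cite{HB} prove a Bayesian version of that lemma by an induction on the first measurement. Our contribution is to show that a single elimination step gives the whole scanning theorem, and to draw the consequences. None of these results is assumed.

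Section \ref{sec:form} fixes the model. The main theorem is proved in Section \ref{sec:main}, and that proof relies on nothing which comes after it. Section \ref{sec:tight} improves the constant and settles the question about the raster scan, and Section \ref{sec:other} covers the remaining filtering theorems of \cite{CWM}. Prediction is treated in Section \ref{sec:pred}, and Section \ref{sec:conc} concludes.

\section{Problem Formulation}\label{sec:form}
Let $B$ be a finite set of sites, for example $V_n=\{0,\ldots,n-1\}^2$. The clean field $X_B$ is passed through a memoryless channel, whose output is $Y_B$. In the \emph{Gaussian channel}, $Y_i=X_i+N_i$, where the $N_i$ are i.i.d.\ $\mathcal N(0,\sn)$ and independent of $X_B$, with $\sn>0$. For this channel the loss is the squared error.

\begin{definition}[\cite{CWM}]
A \emph{scan} $\Psi$ visits every site of $B$ exactly once, the $t$th site $\Psi_t$ being a measurable function of the values $Y_{\Psi_1},\ldots,Y_{\Psi_{t-1}}$. A \emph{filter} estimates $X_{\Psi_t}$ by a measurable function of $Y_{\Psi_1},\ldots,Y_{\Psi_t}$. We write $L(\Psi)$ for the expected loss, summed over all sites, when $\Psi$ is used with its optimal filter.
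\end{definition}

Under squared error, the optimal filter is the conditional mean. A randomized scanner-filter pair is drawn from a family of deterministic pairs, independently of the data. Each of our bounds confines the loss to an interval which does not depend on the scan, and this property survives averaging. It therefore suffices to treat deterministic scans.

For such a scan, $i=\Psi_1$ is a fixed site. Put $B'=B\setminus\{i\}$. Given $Y_i=y$, the remaining steps form a scan of $B'$. Since the channel is memoryless, $Y_{B'}$ is still the output of the same channel with input $X_{B'}$. Hence, by the tower property,
\begin{equation}\label{eq:first}
L(\Psi)=\ell+EL'(Y_i),
\end{equation}
where $\ell$ is the expected loss in estimating $X_i$ from $Y_i$, and $L'(y)$ is the loss of the remaining scan, with its optimal filter, under the conditional law given $Y_i=y$.

We also recall how a Gaussian vector is conditioned. Let a vector $X$ and a non-constant scalar $Y$ be jointly Gaussian, and let $c=\Cov(X,Y)$. Then $X-cY/\Var(Y)$ is uncorrelated with $Y$, and hence independent of it. Thus, given $Y=y$, the vector $X$ is Gaussian with covariance
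\begin{equation}\label{eq:cond}
\Cov(X)-cc^T/\Var(Y),
\end{equation}
whatever the value of $y$.

\section{Filtering of Noisy Arrays}\label{sec:filt}
\subsection{The Excess Loss Bound for Gaussian Fields}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $X_B$ be a Gaussian field with $\Var(X_i)\le\sx$ for all $i\in B$, observed through the Gaussian channel. Put $K=\Cov(X_B)/\sn$ and $s=\sx/\sn$. Then every scan $\Psi$ satisfies
\begin{equation}\label{eq:main}
0\le\ln\det(I+K)-\frac{L(\Psi)}{\sn}\le|B|f(s).
\end{equation}
Consequently, any two scans $\Psi^1$ and $\Psi^2$ satisfy
\begin{equation}\label{eq:excess}
\frac{1}{|B|}\left|L(\Psi^1)-L(\Psi^2)\right|\le\sn f\left(\frac{\sx}{\sn}\right).
\end{equation}
\end{theorem}

With $B=V_n$ and equal variances, \eqref{eq:excess} is \cite[Theorem 3]{CWM}. The scans may depend on the data, the mean is arbitrary, and $K$ may be singular.

\begin{proof}[Proof (Theorem \ref{thm:main})]
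Rescale so that $\sn=1$. We prove \eqref{eq:main} by induction on $|B|$, for all fields and scans at once. When $B$ is empty, all of its terms vanish. Otherwise, list the site $i=\Psi_1$ first, and write
\[
K=\begin{pmatrix}v&k^T\\ k&M\end{pmatrix},\qquad K'=M-\frac{kk^T}{1+v}.
\]
Since $\Var(Y_i)=1+v$, formula \eqref{eq:cond} shows that given $Y_i=y$, the variance of $X_i$ is $v-v^2/(1+v)=v/(1+v)$, and $X_{B'}$ is Gaussian with covariance $K'$. Therefore,
\begin{align*}
\ln\det(I+K)-L(\Psi)
&\stackrel{(a)}{=}\ln(1+v)+\ln\det(I+K')-L(\Psi)\\
&\stackrel{(b)}{=}f(v)+E\big[\ln\det(I+K')-L'(Y_i)\big],
\end{align*}
where (a) is obtained by using the pivot $1+v$ to clear the first column of $I+K$, and (b) is \eqref{eq:first} with $\ell=v/(1+v)$.

The first term lies in $[0,f(s)]$, because $0\le v\le s$, $f(0)=0$ and $f'(x)=x/(1+x)^2\ge0$. The diagonal entries of $K'$ do not exceed those of $M$, so they are at most $s$. By the induction hypothesis, the expression in brackets lies in $[0,(|B|-1)f(s)]$. Adding the two gives \eqref{eq:main}, and \eqref{eq:excess} follows since $\det(I+K)$ does not involve the scan.
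\end{proof}

\subsection{A Tighter Bound and the Raster Scan}\label{sec:tight}
The proof gives more when its recursion is unrolled. Let $v_t\in[0,s]$ be the value of $v$ met at step $t$, that is, the conditional variance of $X_{\Psi_t}$ given the first $t-1$ observations, divided by $\sn$. It may be random if the scan depends on the data. With $u_t=\ln(1+v_t)$, steps (a) and (b) give
\begin{equation}\label{eq:unroll}
\sum_t u_t=\ln\det(I+K),\qquad \frac{L(\Psi)}{\sn}=E\sum_t\left(1-e^{-u_t}\right),
\end{equation}
the first identity holding for every realization. Thus a scan divides a fixed total among its steps, and pays a concave function of each share.

\begin{corollary}\label{cor:quarter}
In the setting of Theorem \ref{thm:main}, with $s>0$, let $\lambda=\ln(1+s)$ and $\bar u=|B|^{-1}\ln\det(I+K)$. Then every scan satisfies
\begin{equation}\label{eq:chord}
\frac{\bar u}{\lambda}\left(1-e^{-\lambda}\right)\le\frac{L(\Psi)}{|B|\sn}\le1-e^{-\bar u}.
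\end{equation}
In particular, \eqref{eq:excess} holds with $f/4$ in place of $f$.
\end{corollary}
\begin{proof}
The $u_t$ lie in $[0,\lambda]$ and their average is $\bar u$. On this interval the concave function $1-e^{-u}$ lies above its chord, which gives the left inequality. The right one is Jensen's inequality. Now put $\theta=\bar u/\lambda\in[0,1]$ and
\[
\phi(u)=u-1+e^{-u}=u^2\int_0^1(1-z)e^{-zu}\,\der z.
\]
Then $\phi(\lambda)=f(s)$, and the integral shows that $\phi(\theta\lambda)\ge\theta^2\phi(\lambda)$. The two ends of \eqref{eq:chord} thus differ by
\[
\theta\phi(\lambda)-\phi(\theta\lambda)\le\theta(1-\theta)f(s)\le f(s)/4.\qedhere
\]
\end{proof}

The uniform bound of about $0.216\sx$ in \cite{CWM} thus becomes about $0.054\sx$. A similar chord inequality is used for prediction variances in \cite[Lemma 5.4]{SKKS}.

For \emph{prediction} of a stationary Gaussian field, the raster (lexicographic) scan is asymptotically optimal \cite{MW,CWM}. The conclusion of \cite{CWM} asks whether this is so for filtering. It is not, because the raster scan makes the shares $u_t$ nearly equal, and equal shares are the most expensive.

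\begin{corollary}\label{cor:raster}
Let $X$ be a stationary Gaussian field on $\Z^2$, with $c(j)=\Cov(X_0,X_j)$ and $c(0)>0$, observed through the Gaussian channel. Let $R_n$ be the raster scan of $V_n$. Then
\[
\lim_{n\to\infty}\frac{L(R_n)}{n^2}=\lim_{n\to\infty}\sup_\Psi\frac{L(\Psi)}{n^2},
\]
where the supremum is over all scans of $V_n$. If $0<\sum_{j\ne0}c(j)^2<\infty$, there are data-independent scans $S_n$ with $\limsup_n L(S_n)/n^2<\lim_n L(R_n)/n^2$.
\end{corollary}
The proof is in Appendix \ref{app:raster}. The scans $S_n$ make two passes, as does the ``odds-then-evens'' scan used for binary sources in \cite[Example 2]{CWM}.

\subsection{Other Inputs and Channels}\label{sec:other}
For a general field, the entropy (differential, for continuous outputs) takes the place of the determinant, and step (a) becomes the chain rule at the fixed site $i=\Psi_1$:
\begin{equation}\label{eq:chain}
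H(Y_B)=H(Y_i)+EH'(Y_i),\qquad H'(y)=H(Y_{B'}|Y_i=y).
\end{equation}
Combining \eqref{eq:chain} with \eqref{eq:first} yields the other three filtering theorems of \cite{CWM}. For the first of them, this again removes the continuous time construction. For the other two the gain is modest: the single letter estimates are those of \cite{CWM}, and only the invariance of entropy under data-dependent reordering is dispensed with.

\subsubsection{Arbitrary Input and Gaussian Channel}
Rescale so that $\sn=1$. For a law $\mu$ of finite variance, let $\mmse(\mu,\gamma)$ be the least mean square error in estimating $X\sim\mu$ from $\sqrt\gamma X+N$, where $N$ is an independent standard normal variable. Let $\mu_t$ be the conditional law of $X_{\Psi_t}$ given the first $t-1$ observations, and define
\[
\Delta(\mu)=\int_0^1\mmse(\mu,\gamma)\,\der\gamma-\mmse(\mu,1),\qquad f^*=\sup_{\Psi,t}E\Delta(\mu_t).
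\]
This is the constant $f^*$ of \cite{CWM}, since watching a constant $X$ in unit white noise for a time $\gamma$ amounts to observing $\sqrt\gamma X+N$. Note that $\Delta\ge0$, because a smaller $\gamma$ can be simulated by scaling and adding independent noise.

\begin{theorem}[{\cite[Theorem 4]{CWM}}]
For any input field with finite variances, any two scans satisfy $|L(\Psi^1)-L(\Psi^2)|\le|B|f^*$.
\end{theorem}
\begin{proof}
We use the scalar identity of \cite{GSV},
\begin{equation}\label{eq:immse}
2\big[H(X+N)-H(N)\big]=\int_0^1\mmse(\mu,\gamma)\,\der\gamma,
\end{equation}
a proof of which is included in Appendix \ref{app:immse}. Put $D=2[H(Y_B)-H(N_B)]-L(\Psi)$, and let $D'(y)$ be the same quantity for the remaining problem given $Y_i=y$. Both terms of $D$ lie between $0$ and $\sum_j\Var(X_j)$, and likewise for $D'$ with conditional variances, so $D'(Y_i)$ is integrable. By \eqref{eq:first}, \eqref{eq:chain} and \eqref{eq:immse}, we have $D=\Delta(\mu_1)+ED'(Y_i)$. Induction gives $D=\sum_tE\Delta(\mu_t)$, which lies in $[0,|B|f^*]$ for every scan.
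\end{proof}

\subsubsection{A Lower Bound for Invertible Channels}
Assume that the law $P$ of a single output symbol determines the law of the input symbol, and that $H(Y_V)$ is finite for all $V\subseteq B$. For a loss function $l\ge0$, let $f_l(P)$ be the least expected loss in estimating that input from that output. Let $\bar\zeta$ be the least concave majorant of $\zeta(d)=\sup\{H(P):f_l(P)\le d\}$.

\begin{theorem}[{\cite[Theorem 2]{CWM}}]
If a scanner-filter pair has expected cumulative loss $L<\infty$, then $H(Y_B)\le|B|\,\bar\zeta(L/|B|)$.
\end{theorem}
\begin{proof}
The decomposition \eqref{eq:first} holds for any filter, with $\ell$ and $L'$ now denoting the losses of that filter. By the definition of $\zeta$, we have $H(Y_i)\le\bar\zeta(\ell)$, which settles the case $|B|=1$. For $m=|B|>1$, the chain rule \eqref{eq:chain}, the induction hypothesis and Jensen's inequality give
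\[
H(Y_B)\le\bar\zeta(\ell)+(m-1)E\bar\zeta\left(\frac{L'(Y_i)}{m-1}\right)\le m\bar\zeta\left(\frac Lm\right).\qedhere
\]
\end{proof}

\subsubsection{Binary Input and Binary Symmetric Channel}
Take the Hamming loss and a crossover probability $\delta<1/2$. With $h_b$ the binary entropy function, let
\begin{align*}
f_\delta(p)&=\min\left\{\frac{p-\delta}{1-2\delta},\frac{1-p-\delta}{1-2\delta},\delta\right\},\\
\epsilon_\delta&=\min_{a,b}\max_{\delta\le p\le1/2}|ah_b(p)+b-f_\delta(p)|.
\end{align*}

\begin{theorem}[{\cite[Theorem 7]{CWM}}]
For any binary input field, any two scans satisfy $|L(\Psi^1)-L(\Psi^2)|\le2|B|\epsilon_\delta$.
\end{theorem}
\begin{proof}
Let $p=P(Y_i=1)\in[\delta,1-\delta]$, so that $q=P(X_i=1)=(p-\delta)/(1-2\delta)$. The four maps from $\{0,1\}$ to itself err with probabilities $q$, $1-q$, $\delta$ and $1-\delta$. Hence $\ell=f_\delta(p)$. Both $h_b$ and $f_\delta$ are symmetric about $1/2$, so the minimizing $a,b$ satisfy $|aH(Y_i)+b-\ell|\le\epsilon_\delta$. By \eqref{eq:first}, \eqref{eq:chain} and induction, $L(\Psi)$ is within $|B|\epsilon_\delta$ of $aH(Y_B)+b|B|$ for every scan.
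\end{proof}

\section{Scandiction of Noisy Gaussian Arrays}\label{sec:pred}
In scanning and prediction, or ``scandiction'', $X_{\Psi_t}$ is estimated before $Y_{\Psi_t}$ is read. Let $\bar L(\Psi)$ be the expected cumulative squared error of $\Psi$ with its optimal predictor, and let $g(x)=x-\ln(1+x)$.

\begin{corollary}[{\cite[Corollary 16]{CWM}}]
In the setting of Theorem \ref{thm:main}, any two scans satisfy $|\bar L(\Psi^1)-\bar L(\Psi^2)|\le|B|\sn g(s)$.
\end{corollary}
\begin{proof}
We have $\bar L(\Psi)=\sn E\sum_tv_t$. By \eqref{eq:unroll}, $\bar L(\Psi)/\sn-\ln\det(I+K)=E\sum_tg(v_t)$. This lies in $[0,|B|g(s)]$, since $g(0)=0$ and $g$ is increasing on $[0,\infty)$.
\end{proof}

\section{Conclusion}\label{sec:conc}
The function $f$, which arose in \cite{CWM} as the gap between continuous and discrete time filtering, is also the gap between the logarithm of one pivot and the error at one site. Read in this way, the excess loss bound follows from Gaussian elimination. The same reading shows that good scans are those which spread the information unevenly over their steps. We do not claim that the factor $1/4$ is the best possible, and we have not identified the optimal scan for a given Gaussian field.

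\appendix
\section{Appendixes}
\subsection{Proof of Corollary \ref{cor:raster}}\label{app:raster}
Take $\sn=1$ and $s=c(0)$. Let $v^{(r)}$ be the conditional variance of $X_0$ given those $Y_j$ for which $j$ precedes $0$ lexicographically and $\|j\|_\infty\le r$. As $r$ grows, $v^{(r)}$ decreases to a limit $v^*$. Put $u^*=\ln(1+v^*)$.

Under $R_n$, stationarity gives $v^*\le v_t\le v^{(r)}$ at every site whose distance from the boundary of $V_n$ is at least $r$. The other sites, where $0\le v_t\le s$, form a vanishing fraction of $V_n$. Letting $n\to\infty$ and then $r\to\infty$ in \eqref{eq:unroll}, we get
\[
\bar u\to u^*,\qquad L(R_n)/n^2\to1-e^{-u^*}.
\]
By \eqref{eq:chord}, no scan has a loss per site above $1-e^{-\bar u}$. This proves the first assertion.

Under the additional hypothesis, $c(j)=c(-j)\ne0$ for some $j$ preceding $0$, so $v^*\le s-c(j)^2/(1+s)<s$. By square summability, we can fix an integer $r\ge2$ with
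\[
\eta=\sum_{j\ne0}c(rj)^2<s-v^*.
\]
Let $S_n$ visit $V_n\cap r\Z^2$ first and the other sites afterwards, in any fixed order. Consider a step of the first pass. Let $M$ be the covariance matrix of the clean values at the sites already visited, and $k$ the vector of their covariances with the current one. Then
\[
v_t=s-k^T(I+M)^{-1}k\ge s-\|k\|^2\ge s-\eta>v^*.
\]
Let $T$ be the tangent line to $1-e^{-u}$ at $u^*$. By strict concavity, $T(u)-(1-e^{-u})$ is non-negative for all $u$, and is at least some $\kappa>0$ for all $u\ge\ln(1+s-\eta)$. The first pass has at least $n^2/r^2$ steps, so \eqref{eq:unroll} gives
\[
\frac{L(S_n)}{n^2}\le T(\bar u)-\frac{\kappa}{r^2}\longrightarrow1-e^{-u^*}-\frac{\kappa}{r^2},
\]
which proves the second assertion.

\subsection{Proof of Identity \eqref{eq:immse}}\label{app:immse}
We follow the method of Han and Song \cite{HS}. Let $\varphi$ be the standard normal density, let $Z_a=aX+N$, and let $p_a$ be the density of $Z_a$. For fixed $X$ and $N$,
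\[
p_a(Z_a)=\int\varphi\big(N+a(X-x)\big)\,\mu(\der x)
\]
is positive and continuously differentiable in $a$, since $\varphi'$ is bounded and continuous and $\mu$ has a first moment. Let $X'$ be a conditionally independent copy of $X$ given $Z_a$. From $\varphi'(z)=-z\varphi(z)$ and Bayes' rule,
\[
-\frac{\der}{\der a}\ln p_a(Z_a)=E\big[(Z_a-aX')(X-X')\,\big|\,X,N\big].
\]
The variable $Z_a-aX'$ is standard normal, so by the Cauchy--Schwarz inequality the right side has mean absolute value at most $2\sqrt{\Var(X)}$. Conditioning on $Z_a$ gives $E[Z_a(X-X')]=0$ and $E[X'(X'-X)]=\mmse(\mu,a^2)$. Fubini's theorem now yields
\[
H(Z_1)-H(Z_0)=\int_0^1a\,\mmse(\mu,a^2)\,\der a,
\]
and the substitution $\gamma=a^2$ gives \eqref{eq:immse}.

\end{document}
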